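\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\title{Supercompactness with prescribed targets}
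\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From one extendible cardinal we obtain a model of GCH and Poveda's axiom $\Ax$, with a stationary class of supercompact cardinals, in which every supercompact cardinal can be sent to \emph{every} larger inaccessible cardinal by a supercompactness embedding. Singular cardinals and double successors are also targets whenever cardinal arithmetic permits it. So the conclusion of Poveda's axiom $\Ax^+$ can hold at all supercompact cardinals. In contrast, if there is a supercompact cardinal then the full axiom $\Ax^+$ cannot be witnessed by embeddings with a natural correctness property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Magidor's work on the first strongly compact cardinal \cite{Mag} showed that ZFC need not decide whether two large cardinal notions coincide. One instance of this problem concerns the \emph{targets} $j(\delta)$ of embeddings $j\colon V\to M$ with critical point $\delta$. Let $C^{(n)}$ be the class of all $\theta$ with $V_\theta\prec_{\Sigma_n}V$. Bagaria \cite{Bag} calls $\delta$ \emph{$C^{(n)}$-supercompact} if each degree of its supercompactness is witnessed by an embedding with target in $C^{(n)}$. Ultrapowers by supercompactness measures are of no help here, since their targets are never cardinals.

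Hayut, Magidor and Poveda \cite{HMP} showed that a supercompact cardinal may have no limit cardinal among its targets, and also that the first supercompact may be $C^{(n)}$-supercompact. To treat all supercompact cardinals at once, Poveda \cite{Pov} introduced the following axiom. Say that $\delta$ is \emph{tall with target $\theta$} if there is $j\colon V\to M$ with $\crit(j)=\delta$, $M^\delta\s M$ and $j(\delta)=\theta$.
\begin{quote}
\emph{Axiom $\Ax$.} There is a proper class of inaccessibles, and every stationary-correct superstrong cardinal $\delta$ with inaccessible target $\lambda$ is tall with target $\theta$ for each successor inaccessible $\theta\in(\delta,\lambda)$.
\end{quote}
The main theorem of \cite{Pov} produces, from GCH and a huge cardinal, a model of $\Ax$ with a stationary class of supercompacts. There every supercompact cardinal has all larger \emph{successor} inaccessibles as targets, and so is $C^{(1)}$-supercompact.

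The restriction on $\theta$ is essential to that proof, which prepares the target $\theta$ in an interval free of inaccessibles. Poveda therefore proposed the axiom $\Ax^+$, in which $\theta$ ranges over all inaccessibles in $(\delta,\lambda)$ and $\mathrm{Ord}$ is Mahlo. He asked whether $\Ax^+$ is consistent with a proper class of extendibles \cite[Question~1]{Pov}. He also asked whether there can be a proper class of supercompacts with every supercompact $C^{(2)}$-supercompact \cite[Question~2]{Pov}.

We remove the restriction to successor inaccessibles for supercompact cardinals, and we obtain singular and successor targets as well.

\begin{MAIN}
If an extendible cardinal is consistent, then there is a model of $\mathrm{ZFC}+\mathrm{GCH}+\Ax$ with a stationary class of supercompact cardinals in which the following holds. Let $\delta$ be supercompact, let $\lambda\geq\delta$ be regular, and let $\theta>\lambda$ be a limit cardinal or a double successor. Then the following are equivalent:
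\begin{enumerate}
\item there is $j\colon V\to M$ with $\crit(j)=\delta$, $M^\lambda\s M$ and $j(\delta)=\theta$;
\item $\cf(\theta)>\lambda$ and $\theta>\lambda^+$.
\end{enumerate}
In particular, every supercompact cardinal is tall with target $\theta$ for every larger inaccessible $\theta$, and is $C^{(n)}$-supercompact with inaccessible targets for all $n$.
\end{MAIN}

The implication from (1) to (2) holds in ZFC. So, among limit cardinals and double successors, the class of targets is as large as possible. For instance, each supercompact $\delta$ can be sent to $\delta^{++}$, to the next measurable, and to any larger supercompact. The theorem answers Question~2 of \cite{Pov}. We also prove a version of $\Ax$ with more targets (Definition~\ref{def:axiom}).

Our second result bears on Question~1 and explains why $\Ax^+$ is obtained only at supercompact cardinals. Call an embedding $j\colon V\to M$ with inaccessible target $\theta$ \emph{$\omega$-correct} if $M$ includes a transitive model of ZFC of height $\theta$ which is correct about cofinality $\omega$ and about the stationarity of sets of ordinals of cofinality $\omega$. A superstrong embedding lifted through proper forcing has this property. The tall embeddings of \cite{Pov} and of \S\ref{sec:main} below arise in that way.

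\begin{theorem*}
If there is a supercompact cardinal, then $\Ax^+$ with $\omega$-correct witnesses is false. Moreover, the least supercompact cardinal has no $\omega$-correct embedding whose target is a Vop\v{e}nka cardinal.
\end{theorem*}

We do not know whether $\omega$-correctness can be dropped, so Question~1 is not fully settled. Poveda also shows that $\Ax$ is consistent with Vop\v{e}nka's Principle and with $I_0$. We make no such claim for our model. By the theorem above, it has no Vop\v{e}nka cardinal above its first supercompact.

From \cite{Pov} we take three ideas: to force in advance the generics needed to lift superstrong embeddings, to destroy large cardinals at unsuitable points, and to pull embeddings back by a theorem of Hamkins. Collapses computed in submodels go back to Kunen \cite{Kun}. We also use Laver's anticipation argument \cite{Lav} and Solovay's recovery of $j[\eta]$ from its supremum \cite{Sol}.

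The new difficulty is that the prepared generics must pass through supercompact cardinals without destroying them. Yet in a target model of the least supercompact there is no supercompact below the target. We use a forcing that kills one prescribed supercompact cardinal and can be undone by a club. That club is present in the final model but is withheld from the target model.

In \S\ref{sec:prelim} we develop the forcing. In \S\ref{sec:axiom} we state a strengthening of $\Ax$, and in \S\ref{sec:main} we prove its consistency. The theorem on $\Ax^+$ is proved in \S\ref{sec:plus}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some large cardinal notions}
Our general references are \cite{Kan,Cum}. A cardinal $\delta$ is \emph{stationary-correct superstrong with target $\lambda$} if there is $j\colon V\to M$ such that $\crit(j)=\delta$, $j(\delta)=\lambda$, $V_\lambda\s M$, and every subset of $\lambda$ that is stationary in $M$ is stationary. This holds if there is an elementary embedding $V_{\delta+1}\to V_{\lambda+1}$ with critical point $\delta$ \cite[\S2.1]{Pov}.

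We only need superstrong extenders, and we present them as follows.

\begin{definition}
Let $\delta$ be inaccessible and $\theta>\delta$. A \emph{$(\delta,\theta)$-extender} is a map $E\colon\mathcal P(V_\delta)\to\mathcal P(V_\theta)$ such that
\[\langle V_\delta,\in,A\rangle_{A\s V_\delta}\prec\langle V_\theta,\in,E(A)\rangle_{A\s V_\delta}.\]
An ordinal $\gamma\in(\delta,\theta)$ is a \emph{closure point} of $E$ if $V_\gamma$ is the universe of an elementary substructure of the latter structure.
\end{definition}

At a closure point $\gamma$, the map $A\mapsto E(A)\cap V_\gamma$ is a $(\delta,\gamma)$-extender. If $\theta$ is inaccessible, the closure points form a club in $\theta$. If $\cf(\theta)>\delta$, the usual ultrapower construction extends $E$ to $j\colon V\to M$ with $\crit(j)=\delta$, $j(\delta)=\theta$, $V_\theta\s M$ and $M^\delta\s M$. Every element of $M$ has the form $j(f)(a)$ with $\dom f=V_\delta$ and $a\in V_\theta$.

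\begin{fact}[Hamkins \cite{Ham}]\label{fact:hamkins}
Let $V^*$ be an extension of $V$ by a Cohen real followed by a ${\leq}\omega$-strategically closed poset. Let $i\colon V^*\to N$ be an elementary embedding definable in $V^*$, with $\crit(i)>\omega_1$ and $N^{\omega_1}\s N$. Then $i\res V\colon V\to N\cap V$ is elementary, and $i\res a\in V$ for all $a\in V$.
\end{fact}

For a function $f$ on ordinals and $\alpha$ of uncountable cofinality, put
\[\tr_f(\alpha):=\{i\mid\{\beta<\alpha\mid\cf(\beta)=\omega,\ f(\beta)=i\}\text{ is stationary in }\alpha\}.\]
A \emph{Solovay function} on a regular uncountable $\eta$ is an $f\colon\eta\to\eta$ with $\tr_f(\eta)=\eta$. Such functions always exist.

\begin{fact}[Solovay \cite{Sol}]\label{fact:solovay}
Let $f$ be a Solovay function on $\eta$. Let $\pi\colon\eta\to\eta'$ be increasing and continuous at points of cofinality $\omega$, and let $f'\colon\eta'\to\eta'$ satisfy $f'\circ\pi=\pi\circ f$. Then $\tr_{f'}(\sup\pi[\eta])=\pi[\eta]$.
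\end{fact}

\subsection{Coding}\label{sec:coding}
The consistency of an extendible cardinal implies its consistency with $V=\mathrm{HOD}$ \cite{BP}. In the rest of this section and in \S\ref{sec:main} we assume that $V=\mathrm{HOD}$ and that $\kappa$ is extendible. Then $V_\kappa\models V=\mathrm{HOD}$. We use the canonical well-ordering, which compares sets first by the least $V_\alpha$ over which they are ordinal definable. It supplies three objects, all definable over $V_\kappa$.

First, let $f_\eta$ be the least Solovay function on $\eta$. For $\eta$ inaccessible and $0<z<\eta$, let $B(\eta,z)$ be the set of $\alpha<\eta$ such that:
\begin{itemize}
\item $\cf(\alpha)$ is inaccessible;
\item $z$ is the least member of $\tr_{f_\eta}(\alpha)$ above the least ordinal not in $\tr_{f_\eta}(\alpha)$.
\end{itemize}
Note that if $\crit(j)=\rho<\eta$, then the member of $j[\eta]$ in this position is $j(\rho)$.

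Second, for $\gamma<\kappa$ of Mahlo rank exactly $1+\zeta$, let $c(\gamma)$ be the $\zeta$th set in the canonical well-ordering as computed in $V_\gamma$. For each $\zeta<\kappa$, the cardinals of that rank are stationary in $\kappa$. Hence for every $a\in V_\kappa$ there are stationarily many Mahlo $\gamma<\kappa$ with $c(\gamma)=a$.

Third, let $\ell$ be the universal Laver function of $V_\kappa$ \cite{Lav,HamL}. Thus $\ell(\nu)$ is the least counterexample to $\ell\res\nu$ being a Laver function, and is undefined if there is none. If $\rho$ is supercompact in $V_\kappa$, then $\rho\notin\dom\ell$. Moreover, for all $a\in V_\kappa$ and $\lambda<\kappa$ there is $j\colon V\to M$ with $\crit(j)=\rho$, $j(\rho)>\lambda$, $M^\lambda\s M$ and $j(\ell)(\rho)=a$.

\subsection{Forcing along a template}
Our forcing is an Easton iteration in which each coordinate sees only some of the earlier ones.

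\begin{definition}
Nodes and templates are defined by recursion in $V$. A \emph{primary node} is a tuple $t=(\eta_t,\beta_t,B_t,z_t,A_t)$. Its \emph{level} $\eta_t$ is a regular uncountable cardinal, and its \emph{memory} $A_t$ is a template of nodes of smaller level. It has one of three types:
\begin{itemize}
\item a \emph{collapse}: $\beta_t\geq\eta_t$, $B_t=\emptyset$ and $z_t=0$;
\item a \emph{seal}: $\eta_t$ is inaccessible, $\beta_t=2$, $z_t=0$, and $B_t$ is the set of inaccessibles below $\eta_t$;
\item a \emph{killer of $z_t$}: $\eta_t$ is inaccessible, $\beta_t=2$, $0<z_t<\eta_t$, and $B_t=B(\eta_t,z_t)$.
\end{itemize}
Each killer $t$ has a \emph{club node} $\hat t$, with the same level and memory. A \emph{template} is a set of nodes which includes the memory of each of its members, and contains $t$ whenever it contains $\hat t$.
\end{definition}

In all three cases the members of $B_t$ have inaccessible cofinality. A function $g$ from an ordinal into $\beta_t$ is \emph{legal for $t$} if, for each $\alpha\in B_t$ with $\alpha\leq\dom g$, it is $0$ on a club in $\alpha$.

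Fix a Cohen real $r$ over $V$. The posets below are defined in $V[r]$.

\begin{definition}
For a template $\II$, a condition in $\PP(\II)$ is a function $p$ with $\dom p\s\II$ such that:
\begin{enumerate}
\item for each regular $\nu$, fewer than $\nu$ nodes of $\dom p$ have level ${\leq}\nu$;
\item for primary $t\in\dom p$, $p(t)$ is a nice $\PP(A_t)$-name, and there is $\len(p,t)<\eta_t$ such that $p\res A_t$ forces $p(t)$ to be a legal function with domain $\len(p,t)$;
\item if $\hat t\in\dom p$, then $t\in\dom p$ and $p(\hat t)$ is a nice $\PP(A_t)$-name which $p\res A_t$ forces to be a closed set of ordinals on which $p(t)$ is $0$.
\end{enumerate}
We put $q\leq p$ if $\dom q\supseteq\dom p$ and, for each $u\in\dom p$, $q\res A_u$ forces that $q(u)$ end-extends $p(u)$.
\end{definition}

Let $\JJ\s\II$ be a template. If $q\in\PP(\JJ)$ extends $p\res\JJ$, then $q\cup p\res(\II\setminus\JJ)$ is a condition below $p$. So $\PP(\JJ)$ is a complete subforcing of $\PP(\II)$. When $\II$ is understood, $\PP_\alpha$, $p\res\alpha$ and $G_\alpha$ denote restrictions to the nodes of level ${<}\alpha$.

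A generic filter gives functions $g_t\colon\eta_t\to\beta_t$ and, for $\hat t\in\II$, a club on which $g_t$ is $0$. By density, each $g_t$ is onto. Also, a condition belongs to the filter if and only if all its coordinates evaluate to initial segments of these objects.

\begin{lemma}\label{lem:basic}
Let $\II$ be a template.
\begin{enumerate}
\item $\PP(\II)$ is ${\leq}\omega$-strategically closed.
\item If $\alpha$ is regular and $\PP_\alpha$ is $\alpha$-cc, then every sequence of ordinals of length ${<}\alpha$ in the extension lies in $V[r][G_\alpha]$.
\item Let $t\in\II$ be a seal, or a killer with $\hat t\notin\II$. Then
\[S_t:=\{\alpha<\eta_t\mid\cf(\alpha)=\omega,\ g_t(\alpha)=1\}\]
is stationary in the extension, and it reflects at no point of $B_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $p^+$ from $p$ as follows. For each primary $t\in\dom p$, append the value $0$ to $p(t)$, and add $\len(p,t)$ to $p(\hat t)$ if $\hat t\in\II$.

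Consider a sequence with $p_{i+1}\leq p_i^+$, in which $p_i$ is the coordinatewise union of its predecessors when $i$ is a limit. At a limit $i$, the ordinals $\len(p_k,t)$, $k<i$, form a club in $\len(p_i,t)$ on which $p_i(t)$ is $0$. By induction on levels, $p_i^+$ is therefore a condition, provided supports and lengths stay within their bounds. They do for $i=\omega$, which gives (1). They also do for all $i<\alpha$ if we operate only on levels ${\geq}\alpha$ and keep $p_i\res\alpha$ fixed.

For (2), note that for any $q\leq p$ there is $q'\leq p$ such that $q'\res\alpha=p\res\alpha$, and $q\res\alpha$ together with the upper part of $q'$ extends $q$. Indeed, at levels ${\geq}\alpha$ let $q'(t),q'(\hat t)$ name $q(t),q(\hat t)$ if these satisfy the requirements on coordinates and end-extend $p(t),p(\hat t)$. Otherwise let them name $p(t)$, padded with zeros to length $\len(q,t)$, and $p(\hat t)$.

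Now take fewer than $\alpha$ names for ordinals. Using this observation, run a sequence as above which collects, for each name in turn, a maximal antichain in $\PP_\alpha$ below $p\res\alpha$ whose members decide it together with the upper part. By the chain condition this takes fewer than $\alpha$ steps. The final condition reduces all the names to $\PP_\alpha$-names.

For (3), let $\dot C$ name a club in $\eta_t$. Below any condition, choose $p_{n+1}\leq p_n^+$ forcing some ordinal between $\len(p_n,t)$ and $\len(p_{n+1},t)$ into $\dot C$. In $p_\omega^+$, change the last value at $t$ to $1$. Since $t$ has no club node in $\II$, the result is a condition below every $p_n$. It forces $\len(p_\omega,t)\in\dot C\cap S_t$. Non-reflection follows from legality.
\end{proof}

\subsection{Patterns}
A pattern is a template together with the intended cardinals of the extension.

\begin{definition}
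A \emph{pattern of length $\lambda$} is a pair $x=(D,\II)$, with $D\s\lambda$ and $\II$ a template of nodes of level ${<}\lambda$, which satisfies the clauses below. The members of $D\cup\{\lambda\}$ are called the \emph{points} of $x$.
\begin{enumerate}
\item The points form a closed set of cardinals with minimum $\omega_1$.
\item If $\mu<\nu$ are consecutive points, then $\nu=\mu^+$ when $\mu$ is a limit point. Otherwise $\nu$ is Mahlo, and we call $\nu$ a \emph{post}.
\item For each point $\alpha$, the nodes of level ${<}\alpha$ belong to $V_\alpha$.
\item Every node whose level is a limit point is a seal.
\end{enumerate}
For a point $\alpha$, put $x\res\alpha:=(D\cap\alpha,\II\cap V_\alpha)$. A \emph{target point} is a post or a limit point. It is \emph{low} if it is not a limit of inaccessible limit points.
\end{definition}

In the next two lemmas, $x=(D,\II)$ is a pattern of length $\kappa$ with $D$ unbounded in $\kappa$, $G\s\PP(\II)$ is generic, and $V^*:=V[r][G]$.

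\begin{lemma}\label{lem:cardinals}
$\PP_\gamma$ is $\gamma$-cc for every Mahlo point $\gamma$. In $V^*$, the uncountable cardinals below $\kappa$ are the members of $D$, regular points remain regular, and $\mathrm{GCH}$ holds below $\kappa$. So $\kappa$ remains inaccessible, and below it the limit points become the limit cardinals and the posts become the double successors.
\end{lemma}

\begin{proof}
For an inaccessible point $\gamma$ we have $\PP_\gamma\s V_\gamma[r]$. Suppose $\gamma$ is Mahlo, and let $\langle p_\alpha\mid\alpha<\gamma\rangle$ be conditions in $\PP_\gamma$. For inaccessible $\alpha$ we have $\dom p_\alpha\cap V_\alpha\in V_\alpha[r]$. By Fodor's lemma this set, and then also the restriction of $p_\alpha$ to it, is constant on a stationary set. If $\alpha<\alpha'$ are in that set and $\dom p_\alpha\s V_{\alpha'}$, then $p_\alpha\cup p_{\alpha'}$ is a common extension. This proves the chain condition, so posts remain regular by Lemma~\ref{lem:basic}(2). Also $\omega_1$ is preserved.

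Let $\mu$ be a limit point. Every sequence of ordinals of length ${<}\mu$ lies in $V[r][G_\gamma]$ for a post $\gamma<\mu$. Hence $\mu$ remains regular if it was regular, and $\mu^+$ remains regular if $\mu$ is singular.

Suppose $\mu<\kappa$ is inaccessible. Then $|\PP_\mu|\leq\mu$. In $V[r][G_\mu]$, a condition of $\PP_{\mu^+}/G_\mu$ evaluates to fewer than $\mu$ binary sequences of length ${<}\mu$. Two conditions whose evaluations agree on their common domain are compatible. By the $\Delta$-system lemma $\PP_{\mu^+}$ is $\mu^+$-cc, so $\mu^+$ remains regular in this case too.

For the remaining assertions we use the following convention, which is part of the definition of a pattern: \emph{whenever $\eta$ is a point followed by a post $\gamma$, and $\eta\leq\beta<\gamma$, the template contains a collapse $t$ with $\eta_t=\eta$ and $\beta_t=\beta$.} These nodes collapse all the other cardinals. For such $\eta$ and $\gamma$, all subsets of $\eta$ lie in $V[r][G_\gamma]$, so $2^\eta=\gamma$.

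If $\mu$ is $\omega$ or a limit point, all subsets of $\mu$ lie in $V[r][G_{\mu^+}]$. For singular $\mu$, this is because such a set is determined by a $\cf(\mu)$-sequence of names for its initial segments. Since $\PP_{\mu^+}$ is smaller than the next post, $2^\mu=\mu^+$.
\end{proof}

\begin{definition}
Let $\delta$ be an inaccessible limit point of a pattern $(D,\II)$, and let $\theta>\delta$ be a target point. The pattern \emph{serves $\delta$ at $\theta$} if there is a $(\delta,\theta)$-extender $E$ with $E(\II\cap V_\delta)\s\II$.
\end{definition}

This depends only on the restriction of the pattern to $\theta$.

\begin{lemma}\label{lem:lift}
Suppose that $x$ serves $\delta$ at $\theta<\kappa$, that $\delta$ is weakly compact in $V^*$, and that $\cf^{V^*}(\theta)>\delta$. Then in $V^*$, $\delta$ is tall with target $\theta$, and the target model includes $V_\theta$.
\end{lemma}

\begin{proof}
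Stationary subsets of a weakly compact cardinal reflect at inaccessibles. So by Lemma~\ref{lem:basic}(3) there is no seal of level $\delta$, and hence no node of level $\delta$. Thus $\PP_{\delta^+}=\PP_\delta$, and by Lemma~\ref{lem:basic}(2) all $\delta$-sequences of ordinals in $V^*$ lie in $V[r][G_\delta]$.

Let $E$ witness that $\delta$ is served. Let $j\colon V[r]\to M[r]$ be the canonical lift of its ultrapower, and put $\JJ:=E(\II\cap V_\delta)$. Since $V_\theta\s M$, the poset $j(\PP_\delta)$ is the union of the posets $\PP(\JJ\cap V_\gamma)$ for inaccessible $\gamma\in E(D\cap\delta)$. Each of these is a complete subforcing of $\PP(\II)$. As $\delta$ is Mahlo, $j(\PP_\delta)$ is $\theta$-cc in $M[r]$, so each of its maximal antichains in $M[r]$ lies in one of them. Hence $H:=G\cap j(\PP_\delta)$ is $M[r]$-generic, and $j$ lifts to
\[j\colon V[r][G_\delta]\to M[r][H].\]

Form the ultrapower $N$ of $V^*$ from the pairs $[f,a]$, where $f\in V^*$ has domain $V_\delta$ and $a\in V_\theta$, using the measures $\{X\s V_\delta\mid a\in j(X)\}$. There are no new functions from $V_\delta$ into $V$. So the ultrapower map agrees with $j$ on $V$, and $V_\theta\s N$.

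Let $\langle[f_i,a_i]\mid i<\delta\rangle\in V^*$. The sequence $\langle a_i\mid i<\delta\rangle$ lies in $V[r][G_\delta]$ and is bounded in $V_\theta$. So it has a name in $V_\theta$, and it belongs to $M[r][H]$. Write it as $j(g)(b)$ with $b\in V_\theta$. Then the function
\[u\mapsto\langle f_i(g(u)(i))\mid i\in\dom g(u)\rangle,\]
paired with $b$, represents the given sequence. Thus $N$ is closed under $\delta$-sequences, and in particular it is well-founded.
\end{proof}

\section{Axiom $\Ax^*$ and its consequences}\label{sec:axiom}

Say that a cardinal $\theta$ is \emph{$\delta$-admissible} if $\cf(\theta)>\delta$ and $\theta$ is a limit cardinal or a double successor.

\begin{definition}\label{def:axiom}
Axiom $\Ax^*$ consists of the following statements.
\begin{enumerate}
\item There is a proper class of inaccessible cardinals.
\item If $\delta$ is stationary-correct superstrong with inaccessible target $\lambda$, then $\delta$ is tall with target $\theta$ for every $\delta$-admissible $\theta<\lambda$ which is not a limit of inaccessibles.
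\item If $\delta$ is supercompact, then $\delta$ is tall with target $\theta$ for every $\delta$-admissible $\theta$.
\end{enumerate}
\end{definition}

The first two clauses already imply $\Ax$. The third yields the equivalence in the Main Theorem, by the composition argument of \cite[\S3]{Pov}.

\begin{prop}\label{prop:targets}
Assume $\mathrm{GCH}+\Ax^*$. Let $\delta$ be supercompact, let $\lambda\geq\delta$ be regular, and let $\theta>\lambda$ be a limit cardinal or a double successor. There is $j\colon V\to M$ with $\crit(j)=\delta$, $M^\lambda\s M$ and $j(\delta)=\theta$ if and only if $\cf(\theta)>\lambda$ and $\theta>\lambda^+$.
\end{prop}

\begin{proof}
The conditions are necessary because $\theta$ is inaccessible in $M$ and $M^\lambda\s M$.

Conversely, let $i\colon V\to M_0$ be the ultrapower by a normal fine measure on $\mathcal P_\delta(\lambda)$, a set of size $\lambda$. By GCH, $|\alpha|^\lambda<\theta$ for all $\alpha<\theta$. Together with $\cf(\theta)>\lambda$, this gives $i(\theta)=\theta$. So in $M_0$ some $k\colon M_0\to M$ witnesses that $i(\delta)$ is tall with target $\theta$. Every $\lambda$-sequence from $M$ lies in $M_0$, and hence in $M$. Take $j:=k\circ i$.
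\end{proof}

If the supercompacts form a stationary class, then each $C^{(n)}$ contains a proper class of inaccessibles. In that case the proposition makes every supercompact cardinal $C^{(n)}$-supercompact with inaccessible targets.

\section{The proof of the main theorem}\label{sec:main}

By \S\ref{sec:coding} and Proposition~\ref{prop:targets}, it suffices to prove the following.

\begin{theorem}\label{thm:main}
Assume that $V=\mathrm{HOD}$ and that $\kappa$ is extendible. There is a generic extension $V^*$ such that $V^*_\kappa\models\mathrm{ZFC}+\mathrm{GCH}+\Ax^*$, and the supercompact cardinals of $V^*_\kappa$ are stationary in $\kappa$.
\end{theorem}

We build a pattern $x$ and a set $T$ of protected cardinals. Each $\delta\in T$ has a $(\delta,\kappa)$-extender which stretches $x\res\delta$ to a pattern $x^\delta$, whose nodes we put into $x$. The pattern $x^\delta$ has protected cardinals of its own, so we must handle a tree of patterns.

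\subsection{Good systems}
This subsection takes place in $V$.

\begin{definition}
A \emph{system} is a family $\bx=\langle x^s,N^s\mid s\in\Sigma\rangle$, where $\Sigma\s\kappa^{<\omega}$ is a nonempty well-founded tree, $x^s=(D^s,\II^s)$ is a pattern of length $\kappa$, and $N^s\s D^s$ is a club in $\kappa$.
\end{definition}

We omit the superscript $\emptyset$ and write $\delta$ for $\langle\delta\rangle$. Put $T:=\{\delta\mid\langle\delta\rangle\in\Sigma\}$. Let $\bx^s$ be the system formed by the part of $\bx$ above $s$, with $x^s$ at its root. For an inaccessible $\nu$, $\bx\res\nu$ consists of the restrictions to $\nu$ of the components with $s\in\nu^{<\omega}$. We code patterns and systems as subsets of $V_\kappa$ so that these restrictions are intersections with $V_\nu$. Extenders can then be applied to them.

\begin{definition}
Let $(D,\II)$ be a pattern whose length $\lambda$ is an inaccessible limit point. It is \emph{complete} if, whenever there is a $(\delta,\lambda)$-extender $E$ with $E(D\cap\delta)=D$, it serves $\delta$ at every low point in $(\delta,\lambda)$.
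\end{definition}

\begin{definition}\label{def:compatible}
Let $\bx$ be a system and $\nu\in N$. Let $y$ be a pattern of length $\xi>\nu$, with template $\JJ$, such that $y\res\nu=x\res\nu$. We say that $y$ is \emph{compatible at $\nu$} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $\delta\in T\cap\nu$:
\begin{itemize}
\item every point of $y$ is a point of $x^\delta$, and $\II^\delta\cap V_\xi\s\JJ$;
\item $y$ serves $\delta$ at all its target points above $\delta$;
\item $\hat t\in\JJ$ whenever $t\in\JJ$ is a killer of $\delta$, or is a killer of level ${>}\delta$ belonging to $\II^\delta$.
\end{itemize}
\item Each primary $t\in\JJ$ of level ${\geq}\nu$ either belongs to $\II^\delta$ for some $\delta\in T\cap\nu$, or satisfies $\II\cap V_\nu\s A_t$.
\item $c(\gamma)\cap V_\nu=\II\cap V_\nu$ for each post $\gamma>\nu$ of $y$.
\item For each inaccessible limit point $\lambda<\xi$ of $y$, either $\JJ$ has a seal of level $\lambda$, or $y\res\lambda$ is complete.
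\end{enumerate}
It is \emph{acceptable at $\nu$} if moreover:
\begin{enumerate}[label=(\alph*),start=5]
\item If $\delta\leq\nu$ is an inaccessible limit point which $y$ serves at all low points in $(\delta,\nu]$, then $y$ serves $\delta$ at all low points in $(\delta,\xi]$.
\end{enumerate}
Finally, $y$ is \emph{offered at $\nu$} if $\xi$ is Mahlo, $\ell(\nu)$ is a set of patterns of length $\xi$, and $y$ is its only member whose restriction to $\nu$ is $x\res\nu$.
\end{definition}

These notions refer only to $x\res\nu$, to $T\cap\nu$, and to the patterns $x^\delta$ for $\delta\in T\cap\nu$.

\begin{definition}
A system $\bx$ is \emph{good} if $\bx$ and all its subsystems $\bx^s$ have the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item $x$ is compatible at every $\nu\in N$.
\item Let $\nu$ be an inaccessible limit point of $N$. If a pattern $y$ of length $\xi$ is offered and acceptable at $\nu$, then $x\res\xi=y$, $\xi\in N$ and $T\cap[\nu,\xi)=\emptyset$.
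\item Let $\nu\notin\dom\ell$ be an inaccessible limit point of $N$. If $x^s\res\nu$ is complete for all $s\in\Sigma\cap\nu^{<\omega}$, then $x$ has no node of level $\nu$.
\item $x$ is complete.
\end{enumerate}
\end{definition}

By (a), in a good system $D\s D^s$ and $\II^s\s\II$ for all $s\in\Sigma$.

We now construct a system $\bx$ by recursion. Its club $N$ is the set of stages. The first stage is $\omega_1$, and at limits we take unions. On reaching stage $\nu$ we know $x\res\nu$ and $T\cap\nu$. For each $\delta\in T\cap\nu$ we also know a $(\delta,\kappa)$-extender $E_\delta$ such that $\bx^\delta=E_\delta(\bx\res\delta)$ is good. Inductively, the points of $x\res\nu$ are points of $x^\delta$, and $\II^\delta\cap V_\nu\s\II$. We apply the first case that fits.

\smallskip
\noindent\textbf{Case 1:} \emph{$\nu$ is an inaccessible limit point of $N$, and some $y$ of length $\xi$ is offered and acceptable at $\nu$.} Put $x\res\xi:=y$. The next stage is $\xi$.

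\smallskip
\noindent\textbf{Case 2:} \emph{$\nu$ is a limit point of $D$.} Suppose first that $\nu$ is an inaccessible limit point of $N$, and that there is a $(\nu,\kappa)$-extender $E$ such that
\begin{equation}\label{eq:coherence}
\mathbf y:=E(\bx\res\nu)\text{ is a good system and }\mathbf y^\delta=\bx^\delta\text{ for all }\delta\in T\cap\nu.\tag{$*$}
\end{equation}
Then put $\nu$ into $T$, choose such an $E_\nu$, and let $\bx^\nu:=E_\nu(\bx\res\nu)$. This is the only way to enter $T$.

In any event, add to $\II$ the nodes of level $\nu$ from $\II^\delta$, for all $\delta\in T\cap(\nu+1)$. These are seals, since $\nu$ is a limit point of $D^\delta$. If $\nu$ is inaccessible and $x\res\nu$ is not complete, add also the seal of level $\nu$ with memory $\II\cap V_\nu$. The next stage is $\nu^+$.

\smallskip
\noindent\textbf{Case 3:} \emph{$\nu$ is not a limit point of $D$.} For each inaccessible limit point $\delta<\nu$ choose, if there is one, a $(\delta,\kappa)$-extender $E$ such that $y:=E(x\res\delta)$ is a pattern with $y\res\nu=x\res\nu$ which satisfies (b) at $\nu$. These extenders, together with the $E_\delta$ for $\delta\in T\cap\nu$, are the \emph{current} extenders.

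Continue $D$ beyond $\nu$, choosing as posts Mahlo cardinals $\gamma$ which are closure points of all current extenders and satisfy $c(\gamma)=\II\cap V_\nu$. Stop at the first new inaccessible limit point $\theta$. It is below $\kappa$ because $\kappa$ is Mahlo, and it is the next stage. Add the following nodes:
\begin{enumerate}[label=(\roman*)]
\item for each current $(\delta,\kappa)$-extender $E$, all nodes of $E(\II\cap V_\delta)$ with level in $[\nu,\theta)$, and $\hat t$ for every killer $t$ among them;
\item the collapses required in a pattern at the non-limit points of $[\nu,\theta)$, with memory $\II\cap V_\nu$;
\item for each post $\eta\in(\nu,\theta)$ and each nonzero $z\in\eta\setminus T$, the killer of $z$ of level $\eta$ with memory $\II\cap V_\nu$.
\end{enumerate}
The target points in $(\nu,\theta]$ are closure points of each current $E$, hence limit points of $E(D\cap\delta)$. So $x\res\theta$ is a pattern and the inductive assumptions persist. It also follows that (i) contributes only seals at the levels of the new posts. Therefore \emph{the killers added in (iii) belong to no $\II^\delta$ with $\delta<\nu$, and their club nodes never enter $\II$.}

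\begin{lemma}\label{lem:good}
The system $\bx$ is good.
\end{lemma}

\begin{proof}
Each $\bx^\delta$ is good, so $\Sigma$ is well-founded and only the root needs checking. Property (G2) holds by Case~1.

\emph{(G1).} Clauses (a), (c) and (d) hold by acceptability on the intervals built in Case~1, and by construction elsewhere. In particular, a target point above $\delta\in T$ which lies in no Case~1 interval $(\nu,\xi]$ is $\kappa$ or a closure point of $E_\delta$. Since $E_\delta(\II\cap V_\delta)=\II^\delta\s\II$, the cardinal $\delta$ is served there.

For (b), let $t$ be a primary node of level ${\geq}\nu$, added at stage $\nu'\geq\nu$. In all three cases, either $\II\cap V_{\nu'}\s A_t$ or $t\in\II^\delta$ for some $\delta\in T$. Only the second alternative with $\delta\geq\nu$ needs an argument. Then $\bx^\delta\res\delta=\bx\res\delta$ and $\nu\in N^\delta$. By \eqref{eq:coherence}, clause (b) for $\bx^\delta$ at $\nu$ gives the required conclusion for $t$.

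\emph{(G3).} Let $\nu$ be as in (G3). Then Case~2 applies, and no seal is added on account of incompleteness. Let $\delta\in T\cap(\nu+1)$. Either $\nu=\delta$ or $\nu$ is a closure point of $E_\delta$, so $\nu$ is a limit point of $N^\delta$. The patterns in $\bx^\delta\res\nu$ are among those in $\bx\res\nu$, so they are complete. By (G3) for $\bx^\delta$, the template $\II^\delta$ has no node of level $\nu$.

\emph{(G4).} Let $E$ be a $(\delta,\kappa)$-extender with $E(D\cap\delta)=D$. By (c), a set belongs to $\II$ if and only if it belongs to $c(\gamma)$ for all sufficiently large posts $\gamma$. So $\II$ is definable over $\langle V_\kappa,\in,D\rangle$, and hence $E(x\res\delta)=x$. Since $V_\delta\prec V_\kappa$, the set $V_\delta$ is closed under $\ell$. Thus the inaccessible limit point $\delta$ is not interior to a Case~1 interval, and so $\delta\in N$.

We show by induction on low $\theta>\delta$ that $\delta$ is served at $\theta$. A low point is not a limit point of $N$. So there is a last stage $\nu<\theta$, and $\nu\geq\delta$. Case~2 does not apply at $\nu$, since $\nu^+$ is not a target point. In Case~1, use (e) and the induction hypothesis. In Case~3, (G1) shows that $E$ was a candidate at stage $\nu$. So some $(\delta,\kappa)$-extender was current, and its restriction to the closure point $\theta$ serves $\delta$.
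\end{proof}

\begin{lemma}\label{lem:R}
The set $R$ of all $\rho<\kappa$ with the following properties is stationary:
\begin{enumerate}
\item $\rho\in T$, and $\rho$ is supercompact in $V_\kappa$;
\item $\langle V_\rho,\in,\bx\res\rho\rangle\prec\langle V_\kappa,\in,\bx\rangle$;
\item $\II$ has no node of level $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\colon V_{\kappa+\omega}\to V_{j(\kappa)+\omega}$ be elementary with critical point $\kappa$. It suffices to show $\kappa\in j(R)$. Since $j(\bx)\res\kappa=\bx$, (2) is clear. Also $\kappa$ is supercompact in $V_{j(\kappa)}$, so $\kappa\notin\dom j(\ell)$.

Thus Case~2 applies at stage $\kappa$ of the construction of $j(\bx)$. The extender $j\res\mathcal P(V_\kappa)$ sends $j(\bx)\res\kappa$ to $j(\bx)$ itself, which is good by Lemma~\ref{lem:good} and elementarity. So it satisfies \eqref{eq:coherence}, and $\kappa\in j(T)$. Finally, every $x^s$ is complete, so (G3) for $j(\bx)$ gives (3).
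\end{proof}

\subsection{Forcing $\Ax^*$}
Let $x=(D,\II)$ be the root of $\bx$, let $G\s\PP(\II)$ be generic over $V[r]$, and put $V^*:=V[r][G]$. By Lemma~\ref{lem:cardinals}, $V^*_\kappa$ satisfies $\mathrm{ZFC}+\mathrm{GCH}$ and has a proper class of inaccessibles.

\begin{lemma}\label{lem:two}
Clause (2) of $\Ax^*$ holds in $V^*_\kappa$.
\end{lemma}

\begin{proof}
Work in $V^*$, and let $\delta<\theta<\lambda<\kappa$ be as in that clause. The weakly compact cardinals are stationary in $\delta$, hence in $\lambda$ by stationary correctness. So the extender of the given embedding has a weakly compact closure point $\lambda'\in(\theta,\lambda)$.

Let $i\colon V^*\to M$ be the ultrapower by the restriction of that extender to $\lambda'$. Then $i(\delta)=\lambda'$, $V^*_{\lambda'}\s M$ and $M^\delta\s M$. By Fact~\ref{fact:hamkins}, $E:=i\res\mathcal P(V_\delta)^V$ is a $(\delta,\lambda')$-extender in $V$. Since $D$ is the set of uncountable cardinals of $V^*_\kappa$, we have $E(D\cap\delta)=D\cap\lambda'$.

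As $\lambda'$ is weakly compact, there is no seal of level $\lambda'$. By (d), $x\res\lambda'$ is complete. By Lemma~\ref{lem:cardinals}, $\theta$ is a low point. So $x$ serves $\delta$ at $\theta$, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{lemma}\label{lem:three}
Every supercompact cardinal of $V^*_\kappa$ belongs to $T$. Hence clause (3) of $\Ax^*$ holds in $V^*_\kappa$.
\end{lemma}

\begin{proof}
Suppose $z\notin T$ is supercompact in $V^*_\kappa$. By Case~3(iii), there is a killer $t\in\II$ of $z$ whose level $\eta$ is a post and for which $\hat t\notin\II$. Let $i\colon V^*\to M$ witness that $z$ is $\eta$-supercompact, and put $\alpha:=\sup i[\eta]<i(\eta)$. Since $S_t$ is stationary, $i(S_t)$ reflects at $\alpha$.

By Fact~\ref{fact:hamkins}, $i\res\eta\in V$ and $i$ maps $V$ into $M\cap V$, which is closed under $\eta$-sequences in $V$. In $M\cap V$, the ordinal $\alpha$ has the inaccessible cofinality $\eta$, and $\tr_{i(f_\eta)}(\alpha)=i[\eta]$ by Fact~\ref{fact:solovay}. Hence $\alpha\in i(B(\eta,z))=i(B_t)$. This contradicts Lemma~\ref{lem:basic}(3) and elementarity.

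By (a), each $\delta\in T$ is served at every larger target point. The second assertion now follows from Lemmas~\ref{lem:cardinals} and~\ref{lem:lift}.
\end{proof}

\subsection{Preserving supercompact cardinals}

\begin{theorem}\label{thm:preserve}
Every $\rho\in R$ is supercompact in $V^*_\kappa$.
\end{theorem}

\begin{proof}
Fix $\lambda\in[\rho,\kappa)$ and a post $\xi>(\lambda^{+3})^{V^*}$. Let $\Sigma_\rho:=\Sigma\cap\rho^{<\omega}$. For $s\in\Sigma_\rho$, define the pattern $y^s:=(D^s\cap\xi,\JJ^s)$ of length $\xi$ by
\[\JJ^s:=(\II^s\cap V_\xi)\cup\{\hat t\in\II\mid t\in\II^s,\ \rho<\eta_t<\xi\}.\]
Thus $y^s$ is given the club nodes above $\rho$ that were withheld from $x^s$. Note that $y^\emptyset=x\res\xi$. If $s\neq\emptyset$, then by (a) every killer in $\JJ^s$ of level ${>}\rho$ has its club node in $\JJ^s$.

Choose $j\colon V\to M$ with $\crit(j)=\rho$, $j(\rho)>2^\xi$, $M^{2^\xi}\s M$ and
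\[j(\ell)(\rho)=\{y^s\mid s\in\Sigma_\rho\}.\]
We take $M$ closed enough to compute $f_\eta$ correctly for all $\eta<\xi$. In $M$ the system $j(\bx)$ is good, and $j(\bx)\res\rho=\bx\res\rho$.

\begin{claim}\label{cl:follow}
For each $s\in\Sigma_\rho$ we have $j(x^s)\res\xi=y^s$ and $\xi\in j(N^s)$. Moreover, $s^\frown\langle\delta\rangle\notin j(\Sigma)$ for all $\delta\in[\rho,\xi)$.
\end{claim}

\begin{proof}[Proof of claim]
We use induction on the well-founded tree $\Sigma_\rho$, assuming the claim for all $s^\frown\langle\delta\rangle\in\Sigma_\rho$. By Lemma~\ref{lem:R}(2), $\rho$ is a limit point of $N^s$. For the same reason, $x^{s'}\res\rho=x^s\res\rho$ implies $x^{s'}=x^s$ for $s'\in\Sigma_\rho$. So $y^s$ is offered to $j(\bx)^s$ at $\rho$. By (G2), it suffices to show that it is acceptable.

Clauses (a), (b) and (c) follow from the compatibility of $x^s$ at $\rho$. Here we use the induction hypothesis, by which the part below $\xi$ of $j(\II^{s^\frown\langle\delta\rangle})$ is $\JJ^{s^\frown\langle\delta\rangle}\s\JJ^s$.

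Next, if $x^s$ serves $\delta$ at $\theta\leq\xi$, then so does $y^s$, by the same extender $E$. This is clear if $s=\emptyset$ or $\delta\leq\rho$. Otherwise $\JJ^s\cap V_\delta$ comes from $\II^s\cap V_\delta$ by adding the club nodes of all killers of level ${>}\rho$. This operation commutes with $E$, so $E(\JJ^s\cap V_\delta)\s\JJ^s$. Clause (d) follows.

For (e), suppose that $\delta<\rho$ is served at all low points up to $\rho$. By Lemma~\ref{lem:R}(2), $x^s$ serves $\delta$ at all low points. It remains to see that $x^s$ serves $\rho$ at all low points. For $s=\emptyset$ this holds because $\rho\in T$. For $s\neq\emptyset$, \eqref{eq:coherence} gives $E_\rho(D^s\cap\rho)=D^s$, so it holds because $x^s$ is complete.
\end{proof}

Extend $j$ to $V[r]\to M[r]$. By the claim, $\PP_\xi$ is the part of $j(\PP_\xi)$ below level $\xi$. There are no nodes of level $\rho$. So for $p\in\PP_\xi$, the condition $j(p)$ consists of $p\res\rho$ and of coordinates of level ${>}j(\rho)$.

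Let $K$ be the set of primary nodes of level ${>}j(\rho)$ which lie in $\dom j(p)$ for some $p\in\PP_\xi$. These need not be in the range of $j$. For $t\in K$, put
\[\alpha_t:=\sup\{\len(j(p),t)\mid p\in\PP_\xi,\ t\in\dom j(p)\}.\]

\begin{claim}\label{cl:memory}
For each $t\in K$ there is $s\in\Sigma_\rho$ such that $t\in j(\JJ^s)$ and $\JJ^s\s A_t$. Moreover, if $\hat t\in j(\II)$ then $\hat t\in j(\JJ^s)$.
\end{claim}

\begin{proof}[Proof of claim]
By well-foundedness there is a maximal $s\in\Sigma_\rho$ with $t\in j(\II^s)$. Apply (b) to $j(\bx)^s$ at $\xi\in j(N^s)$. By Claim~\ref{cl:follow} and maximality, its first alternative fails. Hence $A_t\supseteq j(\II^s)\cap V_\xi=\JJ^s$. The rest follows from the definition of $\JJ^s$.
\end{proof}

\begin{claim}\label{cl:legal}
For each $t\in K$ we have $\alpha_t<\eta_t$. If $\alpha_t\in B_t$, then $t$ is a killer and $\hat t\in j(\II)$.
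\end{claim}

\begin{proof}[Proof of claim]
The first assertion holds because $\cf(\alpha_t)\leq\xi<j(\rho)$ and $M^\xi\s M$. Let $\mu<\xi$ be least with $\eta_t\leq j(\mu)$.

Suppose $\eta_t=j(\mu)$. A condition has fewer than $\mu$ coordinates of level $\mu$, so $\alpha_t=\sup j[\mu]$. This ordinal is singular. So if $\alpha_t\in B_t$, then $t$ is a killer. By Fact~\ref{fact:solovay}, $\tr_{j(f_\mu)}(\alpha_t)=j[\mu]$, and hence $z_t=j(\rho)$. Since $\rho\in T$, every killer of $\rho$ in $\II$ has its club node in $\II$. By elementarity, $\hat t\in j(\II)$.

Suppose $\eta_t<j(\mu)$. Fix $p$ with $t\in\dom j(p)$, and let $d$ be the set of primary nodes in $\dom p$ of level ${<}\mu$. Then $t\in j(d)$, so by minimality of $\mu$ the levels in $d$ are cofinal in $\mu$. By the support condition, $\mu$ is singular and $|d|\leq\mu$. Now
\[\textstyle\alpha_t=\sup\{j(h)(t)\mid h\in\prod_{u\in d}\eta_u\}.\]
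There are at most $2^\mu$ such functions $h$. For each $\mu'<\mu$, any $\mu'$ of them are strictly dominated by a single one on the nodes of level ${>}\mu'$. It follows that $\mu<\cf(\alpha_t)\leq2^\mu$. So $\cf(\alpha_t)$ is not inaccessible, and $\alpha_t\notin B_t$.
\end{proof}

We define a master condition $m\in j(\PP_\xi)$. Given $t\in K$, take $s$ as in Claim~\ref{cl:memory}. The names $j(p)(t)$ and $j(p)(\hat t)$ depend only on $p\res\JJ^s$. Since $\JJ^s\s A_t$ and $j\res\PP_\xi\in M[r]$, there are $\PP(A_t)$-names in $M[r]$ for
\[g:=\bigcup_p j(p)(t)\qquad\text{and}\qquad e:=\bigcup_p j(p)(\hat t).\]
Here $p$ ranges over the generic filter for $\PP(\JJ^s)$, and the names are evaluated by the generic filter for $\PP(A_t)$.

Let $m(t)$ name $g^\frown\langle0\rangle$. If $\hat t\in j(\II)$, let $m(\hat t)$ name $e\cup\{\alpha_t\}$. Should these fail the requirements on coordinates of length $\alpha_t+1$, let them name the zero function of that length and $\emptyset$ instead. The set $K$ is a union of $\xi$ permitted supports, all above $j(\rho)>\xi$. So $m$ is a condition.

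In a further extension, let $H\s j(\PP_\xi)$ be $M[r]$-generic with $G_\xi\cup\{m\}\s H$. We show by induction on levels that, for all $p\in G_\xi$, the coordinates of $j(p)$ evaluate to initial segments of the objects given by $H$. This is clear below $j(\rho)$.

Let $t\in K$. By the induction hypothesis, $j(p)\res A_t\in H$ for all $p\in G_\xi$. So the values of the names $j(p)(t)$ form a chain of legal functions. By density, their union $g$ has domain $\alpha_t$. Likewise, if $\hat t\in j(\II)$, then $e$ is a club in $\alpha_t$ on which $g$ is $0$, and $e$ lies in the extension by $\PP(A_t)$. The only possible failure of legality for $g$ is at $\alpha_t$. By Claim~\ref{cl:legal}, either $\alpha_t\notin B_t$ or $e$ witnesses legality there. Hence $m(t)$ and $m(\hat t)$ take their intended values, which completes the induction.

Thus $j[G_\xi]\s H$, and $j$ lifts to $V[r][G_\xi]\to M[r][H]$. Let $U$ be the normal fine measure on $\mathcal P_\rho(\lambda)$ over $V[r][G_\xi]$ derived from $j[\lambda]$. The restriction of $j$ to the relevant names lies in $M[r]$, so $U\in M[r][H]$. It is a subset of $M[r][G_\xi]$ of size ${<}\xi$. By Lemma~\ref{lem:basic}(2) applied in $M[r]$, we get $U\in M[r][G_\xi]\s V^*$. By the same lemma, $V^*$ has no new sequences of length ${<}\xi$ over $V[r][G_\xi]$. So $U$ is a normal fine measure in $V^*$.
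\end{proof}

The whole forcing is $\kappa$-cc, so $R$ remains stationary. Together with Lemmas~\ref{lem:two} and~\ref{lem:three}, this proves Theorem~\ref{thm:main}, and with it the Main Theorem.\qed

\subsection{Open questions}
Under GCH, $\delta$ cannot be tall with target $\mu^+$ when $\cf(\mu)\leq\delta\leq\mu$. The other successors of limit cardinals are not covered by our argument.

\begin{question}
Can there be a proper class of supercompact cardinals such that each of them, $\delta$, is tall with target $\mu^+$ for every limit cardinal $\mu$ with $\cf(\mu)>\delta$?
\end{question}

\begin{question}
Is $\Ax^*$ consistent with a proper class of extendible cardinals?
\end{question}

\begin{question}
Does Theorem~\ref{thm:plus} below hold without $\omega$-correctness, assuming a proper class of extendible cardinals?
\end{question}

\section{On axiom $\Ax^+$}\label{sec:plus}

This section is in ZFC. Let $\theta$ be inaccessible. A transitive model $N$ of ZFC of height $\theta$ is \emph{$\omega$-correct} if it agrees with $V$ on which ordinals have cofinality $\omega$, and on which of its sets of such ordinals are stationary in a given ordinal of uncountable cofinality. An embedding $j\colon V\to M$ with target $\theta$ is \emph{$\omega$-correct} if $M$ includes such an $N$.

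The forcing of \S\ref{sec:main} is proper. So for inaccessible $\theta$ the embeddings of Lemma~\ref{lem:lift} are $\omega$-correct, as witnessed by the ground model's $V_\theta$.

Given $X\s V_\theta$, an \emph{$X$-embedding} is a nontrivial elementary map
\[\pi\colon\langle V_{\bar\mu},\in,X\cap V_{\bar\mu}\rangle\to\langle V_\mu,\in,X\cap V_\mu\rangle,\]
where $\mu<\theta$ and $\bar\mu$ is a $\beth$-fixed point. We allow $X$ to code finitely many predicates.

\begin{lemma}\label{lem:inherit}
Let $N\s W$ be transitive models of $\mathrm{ZFC}$ of height $\theta$, with $N$ $\omega$-correct. If $\pi$ is an $(N,W)$-embedding with domain $V_{\bar\mu}$, then $\pi\res(W\cap V_\alpha)\in W$ for all $\alpha<\bar\mu$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is infinite. Let $\eta:=|V_\alpha|^+<\bar\mu$, and let $f$ be a Solovay function on $\eta$ in $N$. By correctness it is one in $V$. Now $\pi(f)\in N$, and $N$ computes $\tr_{\pi(f)}(\sup\pi[\eta])$ correctly. By Fact~\ref{fact:solovay}, $\pi[\eta]\in N\s W$. If $h\in W$ maps $\eta$ onto $W\cap V_\alpha$, then the required restriction is computed in $W$ from $h$, $\pi(h)$ and $\pi\res\eta$.
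\end{proof}

\begin{theorem}\label{thm:plus}
Suppose there is a supercompact cardinal. Then there are inaccessibles $\delta<\theta<\lambda$ such that $\delta$ is stationary-correct superstrong with target $\lambda$, but no $\omega$-correct embedding has critical point $\delta$ and target $\theta$.
\end{theorem}

\begin{proof}
Call an inaccessible $\theta$ \emph{reflective} if, for every $X\s V_\theta$ and every club $C\s\theta$, some $X$-embedding has its critical point in $C$. Call $\delta$ \emph{special} if it is a limit of reflective cardinals and is the critical point of an elementary embedding $V_{\delta+1}\to V_{\lambda+1}$ for some $\lambda$.

We first show that special cardinals exist. Let $\kappa$ be supercompact, and let $\mu$ be the next $\beth$-fixed point. Take $i\colon V\to M$ with $\crit(i)=\kappa$, $i(\kappa)>\mu$ and $M^\mu\s M$. Given $X\s V_\kappa$ and a club $C\s\kappa$, put $X':=i(X)\cap V_\mu$. Then $i(X')\cap V_\mu=X'$.

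So $M$ contains an elementary embedding, namely $i\res V_\mu$, from a rank initial segment of $i(\langle V_\mu,\in,X'\rangle)$ into that structure, with critical point in $i(C)$. By elementarity, some $\pi$ embeds a rank initial segment of $\langle V_\mu,\in,X'\rangle$ into that structure, with critical point in $C$. This $\pi$ lies in $M$, where it is an $i(X)$-embedding with critical point in $i(C)$. By elementarity again, $\kappa$ is reflective.

Hence $\kappa$ is reflective in $M$, and so it is a limit of reflective cardinals. As $i\res V_{\kappa+1}\in M$, $\kappa$ is special in $M$. Thus there is a special cardinal in $V$.

Let $\delta$ be the least special cardinal, with witness $V_{\delta+1}\to V_{\lambda+1}$. Then $\delta$ is stationary-correct superstrong with inaccessible target $\lambda$. Since $V_\delta\prec V_\lambda$, there is a reflective $\theta\in(\delta,\lambda)$.

Suppose $j$ has critical point $\delta$ and target $\theta$, and is $\omega$-correct as witnessed by $N$. Put $W:=j(V_\delta)\supseteq N$. The cardinals that are reflective in $W$ are unbounded in $\theta$. Choose an $(N,W)$-embedding $\pi$ whose critical point $\rho$ is a limit of them. By Lemma~\ref{lem:inherit}, $\pi\res(W\cap V_{\rho+1})\in W$, so $\rho$ is special in $W$. By elementarity $V_\delta$ has a special cardinal, and this cardinal is special in $V$. This contradicts the minimality of $\delta$.
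\end{proof}

\begin{theorem}
If an $\omega$-correct embedding has critical point $\delta$ and its target $\theta$ is a Vop\v{e}nka cardinal, then $\delta$ is a Vop\v{e}nka cardinal. In particular, $\delta$ is not the least supercompact.
\end{theorem}

\begin{proof}
Let $j\colon V\to M$ be the embedding, let $N$ witness its $\omega$-correctness, and put $W:=j(V_\delta)$. Given a natural sequence of structures of length $\delta$, let $\vec{\mathcal M}=\langle\mathcal M_\alpha\mid\alpha<\theta\rangle$ be its image under $j$.

Since $\theta$ is Vop\v{e}nka, some $\rho<\theta$ is the critical point of $(N,W,\vec{\mathcal M})$-embeddings with arbitrarily large domains below $\theta$ \cite[24.19]{Kan}. Take one, $\pi$, with $\mathcal M_\rho$ in its domain. By Lemma~\ref{lem:inherit}, the induced embedding $\mathcal M_\rho\to\mathcal M_{\pi(\rho)}$ lies in $W\s M$. By elementarity, there is an elementary embedding between two distinct members of the original sequence. So $\delta$ is Vop\v{e}nka.

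Finally, if $\delta$ is Vop\v{e}nka then $V_\delta$ has supercompact cardinals. If $\delta$ is also supercompact, these are supercompact in $V$.
\end{proof}

\begin{thebibliography}{HMP}

\bibitem[Bag]{Bag} J. Bagaria, \emph{$C^{(n)}$-cardinals}, Arch. Math. Logic 51 (2012), 213--240.

\bibitem[BP]{BP} J. Bagaria and A. Poveda, \emph{More on the preservation of large cardinals under class forcing}, J. Symb. Log. 88 (2023), 290--323.

\bibitem[Cum]{Cum} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[Ham1]{Ham} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003), 257--277.

\bibitem[Ham2]{HamL} J. D. Hamkins, \emph{A class of strong diamond principles}, arXiv:math/0211419.

\bibitem[HMP]{HMP} Y. Hayut, M. Magidor and A. Poveda, \emph{Identity crisis between supercompactness and Vop\v{e}nka's Principle}, J. Symb. Log. 87 (2022), 626--648.

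\bibitem[Kan]{Kan} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem[Kun]{Kun} K. Kunen, \emph{Saturated ideals}, J. Symb. Log. 43 (1978), 65--76.

\bibitem[Lav]{Lav} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.

\bibitem[Mag]{Mag} M. Magidor, \emph{How large is the first strongly compact cardinal? or a study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.

\bibitem[Pov]{Pov} A. Poveda, \emph{Axiom $\mathcal A$ and supercompactness}, arXiv:2406.12776 (2024).

\bibitem[Sol]{Sol} R. M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 365--372.

\end{thebibliography}

\end{document}
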